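\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Can}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\title{The inverse problem for $\lip$ and $\Lip$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a continuous $f\colon\R^n\to\R$, let $\lip f$ and $\Lip f$ be its little and big pointwise Lipschitz constants. Which functions arise in this way?

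Buczolich, Hanson, Maga and V\'ertesy described by a density condition the sets $E\subset\R$ for which $\lip f=\mathbf 1_E$ has a solution. We prove that for $n\ge2$ no description can be logically simpler than the definition: the compact sets with this property form a $\Sigma^1_2$-complete family. The same holds for $\Lip f=\mathbf 1_E$, already when $E$ is an open set plus one point. On the line we characterize all finite functions $\Lip f$, and all finite locally integrable functions $\lip f$, by a game on dyadic intervals. This makes the one-dimensional problem $\Delta^1_2$. For $\Lip$ it is as hard as finding the winner of an arbitrary $F_{\sigma\delta}$ game.

Finally, for $n\ge 2$ the union of two $\lip 1$ sets need not be $\lip 1$.
\end{abstract}

\section{Introduction}

For a continuous function $f\colon\R^n\to\R$ put
$$M_f(p,r)=\frac1r\sup\{|f(q)-f(p)|:|q-p|\le r\}.$$
The big Lip and little lip functions of $f$ are
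$$\Lip f(p)=\limsup_{r\to0^+}M_f(p,r),\qquad \lip f(p)=\liminf_{r\to0^+}M_f(p,r).$$
The first appears in Stepanov's differentiability theorem. The second came into use through the work of Cheeger \cite{Ch} and of Balogh and Cs\"ornyei \cite{BC}.

Buczolich, Hanson, Maga and V\'ertesy \cite{BHMV1} asked for a characterization of the functions $\Lip f$ and $\lip f$, by analogy with the classical problem of characterizing derivatives \cite{Br}. Maslyuchenko and W\'ojcicki \cite{MW} posed the same problem in metric spaces. Work on it has concentrated on indicator functions. A set $E$ is called $\Lip 1$, respectively $\lip 1$, if $\Lip f=\mathbf 1_E$, respectively $\lip f=\mathbf 1_E$, for some continuous $f$.

The $\lip 1$ subsets of $\R$ were determined in \cite{BHMV2}. They are the countable unions of closed, strongly one-sided dense sets, where $E$ is strongly one-sided dense if $\max\{|E\cap[x-r,x]|,|E\cap[x,x+r]|\}/r\to1$ as $r\to0^+$ for every $x\in E$. For $\Lip 1$ subsets of $\R$, necessary and, separately, sufficient density conditions are given in \cite{BHMV1}. For a third quantity, the local Lipschitz constant, W\'ojcicki \cite{W} found a density characterization on the line. He also noticed that it fails in the plane, because $f$ must be constant on each component of the complement of $E$. The same observation underlies our constructions in $\R^n$.

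To say what kind of characterization is possible we use descriptive set theory, as Dougherty and Kechris \cite{DK} did when they showed that derivatives form a complete coanalytic set. See \cite{Ke} for background.

\begin{definition}
A subset of a Polish space is $\Sigma^1_2$ if it is a projection of a coanalytic set, $\Pi^1_2$ if its complement is $\Sigma^1_2$, and $\Delta^1_2$ if it is both. A $\Sigma^1_2$ set is \emph{$\Sigma^1_2$-complete} if every $\Sigma^1_2$ subset of $\Can=\{0,1\}^\N$ is its preimage under a continuous map.
\end{definition}

The statement ``there is an $f$ such that $\lip f(p)=\mathbf 1_E(p)$ for every $p$'' has the form $\Sigma^1_2$. On the line, by \cite{BHMV1,BHMV2}, a compact set is $\lip1$ exactly when it is strongly one-sided dense. This removes the quantifier over $f$ and leaves a coanalytic condition.

Our main result (Theorem \ref{thm:lip}) is that \emph{for every $n\ge2$ the compact $\lip1$ subsets of $\R^n$ form a $\Sigma^1_2$-complete family}. Such a family is not $\Pi^1_2$. Hence it cannot be described by any Borel condition imposed at every point, along every curve or on every closed subset, even if an existential quantifier over Borel objects is allowed to follow. In Section \ref{sec:Lip} we prove the same for the $\Lip 1$ sets which consist of an open set and one further point.

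On the line we treat general right-hand sides. In Section \ref{sec:line} we show that \emph{a finite function $g$ has the form $\Lip f$ if and only if the first player wins a certain game on dyadic intervals}, and likewise for $\lip f$ if $g$ is also locally integrable. Each play of the game concerns a single point. It follows that the one-dimensional problem is $\Delta^1_2$, so it is strictly simpler than the planar problem for indicators. A game is less explicit than a density condition, but for $\Lip$ this cannot be helped. The game has $F_{\sigma\delta}$ payoff, and in Section \ref{sec:hard} we code an arbitrary $F_{\sigma\delta}$ game by a bounded $g$. We do not know whether this last result also holds for $\lip$.

One could still hope that the theorem of \cite{BHMV2} survives in $\R^n$ with some other, possibly complicated, class of closed sets. Section \ref{sec:union} rules this out by exhibiting two $\lip 1$ sets whose union is not $\lip 1$.

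\section{Coding $\Sigma^1_2$ sets by little lip sets}\label{sec:lip}

\begin{notation}
We write $\N=\{1,2,\dots\}$, $d(p,S)$ for distance, and $z|k$ for the first $k$ terms of a sequence $z$. The space of compact subsets of $\R^n$ with the Hausdorff metric is $\K(\R^n)$. The last coordinate direction is called vertical and its unit vector is $\e$. Put
$$\Delta f(p,r)=\max_\pm|f(p\pm r\e)-f(p)|,\qquad \pi(p)=\big(|(p_1,\dots,p_{n-1})|,\,p_n\big).$$
The map $\pi\colon\R^n\to\R^2$ is $1$-Lipschitz and commutes with vertical translations. We identify $(x,y)\in\R^2$ with $(x,0,\dots,0,y)\in\R^n$.
\end{notation}

\begin{theorem}\label{thm:lip}
Let $n\ge2$. The family of compact $\lip 1$ sets is $\Sigma^1_2$-complete in $\K(\R^n)$.
\end{theorem}

Two facts will be used without comment. First, by Dini's monotonicity theorem, $\lip f\le C$ implies that $f$ is $C$-Lipschitz, and $f$ is constant along each rectifiable curve on which $\lip f=0$. Second, adding a term which is $o(|q-p|)$ changes neither $\lip f(p)$ nor $\Lip f(p)$.

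The first lemma lets us ignore the regular points of $E$. Its proof uses McShane's extension formula.

\begin{lemma}\label{lem:fill}
Let $Z\subset E\subset\R^n$ be nonempty closed sets such that, near each point of $\partial E\setminus Z$, the set $E$ is the closure of one side of a smooth hypersurface. Let $h$ be bounded, $1$-Lipschitz and locally constant off $E$. Suppose that each point outside $Z$ has a neighbourhood on which the Lipschitz constant of $h$ is less than $1$. Then there is a $1$-Lipschitz $f$ such that $f=h$ off $E$, $|f-h|\le d(\cdot,Z)^2$, and $\lip f=\Lip f=1$ on $E\setminus Z$.
\end{lemma}

\begin{proof}
Take a set $D$ with no accumulation point outside $Z$ such that $d(p,D\cup Z)\le d(p,Z)^2/2$ for all $p$. Put $S=Z\cup D\cup\overline{\R^n\setminus E}$ and
$$f(p)=\min\{h(s)+|p-s|:s\in S\}.$$
Then $f$ is $1$-Lipschitz and $h\le f\le h+2d(\cdot,S)$. It remains to find, for each $p\in E\setminus Z$, a segment starting at $p$ on which $f$ has slope $\pm1$. If $p\notin S$, the segment to a minimizing $s$ will do.

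If $p\in S$, then either $p$ is isolated in $S$, or $S$ is locally one side of a smooth hypersurface through $p$. In both cases there is a unit vector $\nu$ with $d(p+t\nu,S)=t$ for small $t>0$. There are also $\delta>0$ and $\lambda<1$ such that $h$ is $\lambda$-Lipschitz on the ball $B(p,\delta)$ and constant on $S\cap B(p,\delta)$. The number $h(s)+|p+t\nu-s|$ is at least $h(p)+t$ for $s\in S\cap B(p,\delta)$, and at least $h(p)+(1-\lambda)\delta-t$ for the other $s\in S$. So $f(p+t\nu)=f(p)+t$ for small $t$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $f$ be $1$-Lipschitz and constant on the horizontal ball $\{q:q_n=p_n,\ |q-p|\le r\}$. If $\Delta f(p,r)\le r/2$, then $M_f(p,r)\le0.92$.
\end{lemma}

\begin{proof}
We may assume that $p=0$, $f(0)=0$ and $r=1$. Let $|q|\le1$. Then $|f(q)|\le|q_n|$. If $\pm q_n\ge0.92$, then $|q\mp\e|^2\le0.16$, whence $|f(q)|\le0.5+0.4$.
\end{proof}

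Put $N_k=(k+1)^2$. A \emph{word} of length $|w|=k$ is a sequence $w=((i_1,b_1),\dots,(i_k,b_k))$ of pairs of integers with $0\le i_m\le N_m$ and $0\le b_m\le m$. Its \emph{index} is $i(w)=i_k$ and its \emph{type} is $(k,i_k)$. Starting from $I_\emptyset=[8,9]$, fix nondegenerate closed intervals $I_w$ and open intervals $I_w^*$ such that $I_w\subset I_w^*\subset I_{w|(k-1)}$, and such that the $I_w^*$ with $|w|=k$ are pairwise disjoint.

The next lemma is the source of the complexity. It is a variant of Becker's theorem \cite{Be} that having a pointwise convergent subsequence is a $\Sigma^1_2$-complete property of sequences of continuous functions.

\begin{lemma}\label{lem:mark}
Let $A\subset\Can$ be $\Sigma^1_2$. For each $z\in\Can$ one can declare certain words \emph{$z$-marked}, the decision for a word of length $k$ depending only on $z|k$, so that the following hold.
\begin{enumerate}[(i)]
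\item If $z\in A$, there are integers $j_k\in[k+2,N_k]$ such that no point lies in $I_w^*$ for infinitely many $z$-marked $w$ with $|i(w)-j_{|w|}|\le|w|+2$.
\item If $z\notin A$, then for every infinite set $S$ of types some point lies in $I_w$ for infinitely many $z$-marked $w$ with type in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $A$ is the projection of a coanalytic subset of $\Can\times[0,1]$. So there is a closed $C\subset\Can\times[0,1]\times\N^\N$ with
$$z\in A\iff\exists\alpha\ \forall\beta\ \ (z,\alpha,\beta)\notin C.$$
Let $w$ have length $k$, and let $\beta_1,\dots,\beta_m$ be the nonzero terms among $b_1,\dots,b_k$, in order. Call $w$ $z$-marked if $b_k\ne0$ and some $(z',\alpha',\beta')\in C$ satisfies
$$z'|m=z|m,\qquad \beta'|m=(\beta_1,\dots,\beta_m),\qquad|\alpha'-i_k/N_k|\le1/m.$$

(i) Let $\alpha$ witness $z\in A$, and put $j_k=\max\{k+2,\lfloor\alpha N_k\rfloor\}$. Suppose that infinitely many words as in (i) have a point common to their intervals $I_w^*$. Then they are initial segments of one infinite word, whose nonzero terms $b_k$ form a sequence $\beta\in\N^\N$. Along these words $i_k/N_k\to\alpha$. The corresponding points of $C$ converge to $(z,\alpha,\beta)$, a contradiction.

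(ii) Take types $(k,i)\in S$ with $k\to\infty$ along which $i/N_k$ converges to some $\alpha$. Choose $\beta$ with $(z,\alpha,\beta)\in C$. Pass to a subsequence $(k_m,i'_m)$ with $k_m$ increasing, $k_m\ge\beta_m$ and $|i'_m/N_{k_m}-\alpha|\le1/m$. Let $\omega$ be the infinite word with $(i'_m,\beta_m)$ in place $k_m$ and $(0,0)$ elsewhere. Each $\omega|k_m$ is $z$-marked, so any point of $\bigcap_kI_{\omega|k}$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The relation $\lip f(p)=\mathbf 1_E(p)$ is Borel in $(E,f,p)$, so the family is $\Sigma^1_2$. Fix a $\Sigma^1_2$ set $A\subset\Can$ and mark words by Lemma \ref{lem:mark}. We construct compact sets $E_z\subset\R^2$ such that $\pi^{-1}(E_z)$ depends continuously on $z$ and is $\lip1$ exactly when $z\in A$.

The set $E_z$ will be a disc with thin holes accumulating on horizontal segments. A solution $f$ is constant on each hole, and hence on each segment. At stage $k$ the holes force $f$ to return to this constant value somewhere on a ladder of $N_k+1$ rungs above the segment. The function may choose the rung, but it must make the same choice over all the intervals $I_w$. Holes below the segment then test the choice against the marked words.

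\medskip\noindent\emph{The model of order $k$.}
Write $N=N_k$, $\lambda_k=1-2^{-k}$ and $J_k=[-2^{-k},11+2^{-k}]$. The \emph{axis} is $J_{k+1}\times\{0\}$ and the \emph{shelf} is $[4.5,5.5]\times\{3.01\}$. The \emph{permanent obstacles} are
\begin{align*}
W'&=\text{the polygonal arc with vertices }(1,1),(3,1),(3,5),(6,5),\\
W''&=\{1\}\times[-1,-2^{-N-1}],\\
W_0&=([4,6]\times[1,3])\cup([6,10]\times\{1\}),\\
W_i&=[7,10]\times\{2^{-i}\}\quad(0<i<N),\qquad W_N=[0,11]\times\{2^{-N}\}.
\end{align*}
The \emph{optional obstacles} are $V_w=I_w\times[-2^{-i(w)},-2^{-i(w)-1}]$, where $|w|=k$. The obstacles, the axis and the shelf are pairwise disjoint continua.

\begin{lemma}\label{lem:model}
Let $k+2\le j\le N$ and let $\mathcal M$ be a set of words of length $k$. Call $x$ \emph{exposed} if $x\in I_w^*$ for some $w\in\mathcal M$ with $|i(w)-j|\le k+2$. There is a Lipschitz function $v=v_{j,\mathcal M}$ on $\R^2$ such that
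\begin{enumerate}[(a)]
\item $v-\lambda_{k-1}y$ has compact support in $(\operatorname{int}J_k)\times\R$, and $|\partial_yv|\le1-\frac34\,2^{-k}$;
\item $v-\lambda_ky$ is constant near the axis and constant near the shelf;
\item $v$ is constant near each permanent obstacle and near each $V_w$ with $w\in\mathcal M$;
\item $\Delta v(p,t)\ge(1-9\cdot2^{-k})t$ for all $t>0$, if $p$ is on the shelf or $p=(x,0)$ with $x$ not exposed.
\end{enumerate}
\end{lemma}

We postpone the proof to the end of the section. Let $\mathcal V_k$ be the finite family of the functions $v_{j,\mathcal M}$. Surround each obstacle by a \emph{hole}, that is, a connected open neighbourhood with smooth boundary. Take the holes so small that the constancy in (c) holds on them for every $v\in\mathcal V_k$. Require also that their closures are pairwise disjoint, miss the axis and the shelf, and lie in $(\operatorname{int}J_k)\times(-6,6)$. Choose $T_k\ge2^{k+3}$ so that, for every $v\in\mathcal V_k$, the function $|v-\lambda_{k-1}y|$ is at most $2^{-k}T_k$ and is supported in the interior of $Q_k=J_k\times[-T_k,T_k]$.

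\medskip\noindent\emph{The sets $E_z$.}
A \emph{chart} of order $k$ will be a map $\Psi(x,y)=(a+\ell x,\,b+\tau_ky)$, and its \emph{box} is $\Psi(Q_k)$. There is one chart of order $1$, with $(a,b,\ell)=(100,0,1)$. A chart $(a,b,\ell)$ of order $k$ has two successors of order $k+1$: the \emph{main} one $(a,b,\ell)$ and the \emph{side} one $(a+5\ell,\,b+3.01\tau_k,\,\ell/30)$. As $\tau_{k+1}\to0$, their boxes shrink, in the coordinates of the parent, to the axis and into the shelf. Put $t_k=\tau_kT_k$. We can choose $\tau_1,\tau_2,\dots>0$ in turn so that $t_1\le1$ and, for each chart of order $k$:
\begin{enumerate}[(I)]
\item $\tau_k\le\ell/4$, and $\tau_k|\partial_xv|\le2^{-k-2}\ell$ for all $v\in\mathcal V_k$;
\item in its coordinates, the boxes of its two successors are disjoint, lie in the strip $|y|\le4$ and miss the closures of the holes, and on each of them $v-\lambda_ky$ is constant for all $v\in\mathcal V_k$.
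\end{enumerate}
In particular $t_{k+1}\le4\tau_k\le2^{-k-1}t_k$. Let $Z$ be the compact set of points which lie in a box of every order.

Nothing so far depends on $z$. Now take the closed disc with centre $(100,0)$ and radius $20$. For every $k$ and every chart of order $k$, remove the images of the holes of order $k$ around the permanent obstacles and around those $V_w$ for which $w$ is $z$-marked. What remains is $E_z$.

The removed sets have disjoint closures, miss $Z$, and are locally finite off $Z$. If $z|k=z'|k$, then $E_z$ and $E_{z'}$ differ only inside the boxes of order $k+1$, and both contain the boundaries of these boxes. So $\pi^{-1}(E_z)$ and $\pi^{-1}(E_{z'})$ are within Hausdorff distance $t_{k+1}$. This proves continuity.

\medskip\noindent\emph{The case $z\in A$.}
Take $j_k$ from Lemma \ref{lem:mark}(i). Let $v_k=v_{j_k,\mathcal M}$, where $\mathcal M$ is the set of $z$-marked words of length $k$. Put $h_0=0$ and define $h_k$ recursively. For a chart $\Psi$ of order $k$ we have $h_{k-1}\circ\Psi=c+\tau_k\lambda_{k-1}y$ on $Q_k$ for some constant $c$, by (II) and since $\lambda_0=0$. Set
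$$h_k\circ\Psi=c+\tau_kv_k\quad\text{on }Q_k,$$
and $h_k=h_{k-1}$ outside the boxes of order $k$. By (a) and (I), $h_k$ is $(1-2^{-k-1})$-Lipschitz. Since $|h_k-h_{k-1}|\le2^{-k}t_k$, the limit $h$ exists, is $1$-Lipschitz, and satisfies $|h-h_k|\le2^{-k}t_{k+1}$. Near any point outside $Z$ it equals some $h_k$. By (c) it is locally constant off $E_z$.

We claim that $\Delta h(p,r)/r\to1$ as $r\to0^+$ for each $p\in Z$. Let $\Psi_k$ be the chart of order $k$ whose box contains $p$, and let $p^k$ be the vertical projection of $p$ on $\Psi_{k+1}(\R\times\{0\})$. Then $|p-p^k|\le4\tau_{k+1}\le2^{-k-2}t_{k+1}$, and $\Psi_k^{-1}(p^k)$ lies on the axis or on the shelf.

Suppose that $\Psi_k^{-1}(p^k)=(x,0)$ with $x$ exposed. Then $x\in[8,9]$. Side boxes lie over $[4.5,5.5]$, so all later charts are main successors and $x$ does not change. By Lemma \ref{lem:mark}(i), exposure therefore occurs for only finitely many $k$.

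Take any other $k$, and let $t_{k+1}/2\le r\le t_k/2$. The points $p^k\pm r\e$ lie in the box of $\Psi_k$, so (d) gives
$$\Delta h(p,r)\ge\Delta h_k(p^k,r)-2\sup|h-h_k|-2|p-p^k|\ge(1-14\cdot2^{-k})r.$$
This proves the claim. Hence $\lip(h\circ\pi)=1$ on $\pi^{-1}(Z)$. Lemma \ref{lem:fill}, applied to $h\circ\pi$ and $\pi^{-1}(Z)\subset\pi^{-1}(E_z)$, shows that $\pi^{-1}(E_z)$ is $\lip1$.

\medskip\noindent\emph{The case $z\notin A$.}
Suppose that $\lip f$ is the indicator of $\pi^{-1}(E_z)$. We show that
\begin{equation}\label{eq:bad}
\begin{gathered}
\text{every box contains a smaller box, of some order $k+1$,}\\
\text{on which $M_f(\cdot,2\tau_k)\le0.94$.}
\end{gathered}
\end{equation}
A nested sequence of such boxes has a common point. This point lies in $Z\subset E_z$ and has $\lip f\le0.94$, which is the desired contradiction.

Fix a chart, and let $\Psi_k$, for large $k$, be its iterated main successors. They share $a$, $b$ and $\ell$, and the segment $\Psi_k([1,10]\times\{0\})$ lies in $Z$. If $[x-\frac12,x+\frac12]\times\{y\}$ lies in a permanent obstacle of order $k$, then $f$ is constant on the horizontal ball of radius $\ell/2$ about $\Psi_k(x,y)$. Applying this to $W_{N_k}$ and letting $k\to\infty$, we obtain the same for $y=0$ and $1\le x\le10$. In particular we may assume that $f=0$ on the segment. Since $2\tau_k\le\ell/2$, Lemma \ref{lem:test} is available at all the points and radii used below.

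Fix $k$ and put $F=\tau_k^{-1}f\circ\Psi_k$. Then $F$ is $1$-Lipschitz in $y$, and $|F(x,y)|\le|y|$ for $1\le x\le10$. Let $c',c_0,\dots,c_N$ be its values on $W',W_0,\dots,W_N$. At least one of the following cases occurs.

\smallskip\emph{Case 1: $c'c_N\le0$.} Then $F(1,t)=0$ for some $t\in[2^{-N},1]$. Because of $W''$ we have $|F(1,-t)|\le2^{-N-1}\le t/2$. So $M_f(\Psi_k(1,0),t\tau_k)\le0.92$.

\smallskip\emph{Case 2: $c_0c_N\le0$.} Then $c_ic_{i+1}\le0$ for some $i<N$, and so $|c_i|\le|c_i-c_{i+1}|\le2^{-i-1}$. Let $w$ be $z$-marked of type $(k,i)$, and let $x\in I_w$. Because of $V_w$ we also have $|F(x,-2^{-i})|\le2^{-i-1}$. So $M_f(\Psi_k(x,0),2^{-i}\tau_k)\le0.92$.

\smallskip\emph{Case 3: $c'c_0>0$.} As $|c'|,|c_0|\le1$, we get $|c'-c_0|\le1$. For $x\in[4.5,5.5]$ we have $F(x,1)=F(x,3)=c_0$ and $F(x,5)=c'$. So $M_f(\Psi_k(x,3),2\tau_k)\le0.92$. The box of the side successor misses $\Psi_k(W_0)$, so each of its points is within $0.02\tau_k$ of such a point $\Psi_k(x,3)$. Since $M_f(\cdot,r)$ is $(2/r)$-Lipschitz, $M_f(\cdot,2\tau_k)\le0.94$ on this box.

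\smallskip
We have $\lip f=1$ on the segment. Hence Case 1 occurs for only finitely many $k$, and by Lemma \ref{lem:mark}(ii) so does Case 2. Thus Case 3 occurs for some $k$, which proves \eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:model}]
Put $\eps=2^{-k}$, $\rho=2^{-j}\le\eps/4$ and $\Phi(y)=\min\{y,3\rho-y\}$. For $y\ge0$ let
$$U_1(y)=\max\{\min\{y,1\},\,y-4\},\qquad U_3(y)=\max\{\Phi(y),\,y-2/\eps\},$$
$$U_2(y)=\begin{cases}\Phi(y)&\text{if }0\le y\le1,\\ 3\rho-1&\text{if }1\le y\le3,\\ \min\{y-4+3\rho,\,1\}&\text{if }3\le y\le5,\\ y-4&\text{if }y\ge5.\end{cases}$$
Note that $U_3=\Phi$ on $[0,1/\eps]$. For $y\ge0$ let $u(x,y)$ be $y$ if $x\le2$ or $x\ge11$, $U_1(y)$ if $x=3$, $U_2(y)$ if $4\le x\le6$, and $U_3(y)$ if $7\le x\le10$. In between, interpolate linearly in $x$.

Take smooth $\xi,\xi_w\colon\R\to[0,1]$, supported in $[0,2]$ and in $I_w^*$ respectively, with $\xi(1)=1$ and $\xi_w=1$ on $I_w$. For $t\ge0$ let
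$$u(x,-t)=-t+\xi(x)\,\big|[0,t]\cap[2^{-N-1},1]\big|+\sum_{w\in\mathcal M}\xi_w(x)\,\big|[0,t]\cap[2^{-i(w)-1},2^{-i(w)}]\big|.$$
The function $u$ is Lipschitz, $|\partial_yu|\le1$, and $|u-y|\le2/\eps$. We have $u=y$ if $x\notin[0,11]$ or $|y|\le2^{-N-1}$, and $u=y-4+3\rho$ near the shelf. On $W'$, $W''$, $W_i$ and $V_w$ ($w\in\mathcal M$) it takes the constant values $1$, $-2^{-N-1}$, $\Phi(2^{-i})$ and $-2^{-i(w)-1}$. All of these are nonzero dyadic rationals.

Next we check that, at the points listed in (d),
\begin{equation}\label{eq:good}
\Delta u(p,t)\ge(1-\eps)t\qquad(t>0).
\end{equation}
On the shelf the upward increment equals $t$ for $t\le1$, and is at least $t-3\rho$ for $t\ge1$. Now let $p=(x,0)$. If $x\le2$, then $u(x,t)=t$. If $x>2$ lies in no $I_w^*$ with $w\in\mathcal M$, then $u(x,-t)=-t$. Otherwise $x\in I_w^*$ with $|i(w)-j|\ge k+3$; put $r=2^{-i(w)}$. The downward increment gives \eqref{eq:good} unless $r/2<t<r/(2\eps)$, and in that range $u(x,t)=\Phi(t)$. If $j<i(w)$, then $\rho\ge8r/\eps>t$ and $\Phi(t)=t$. If $j>i(w)$, then $3\rho\le3\eps r/8\le\eps t$ and $\Phi(t)\le-(1-\eps)t$. This proves \eqref{eq:good}.

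It remains to flatten $u$ near the obstacles and to cut it off. Let $O$ be a small neighbourhood of the finite set of values listed above, and put $\theta(s)=\int_0^s\mathbf 1_{\R\setminus O}$. Let $s_0$ be either $0$ or the value $3\rho-0.99$ of $u$ on the shelf. Neither belongs to the finite set. So if $O$ is small enough, then
$$|\theta(s)-\theta(s_0)-(s-s_0)|\le\eps|s-s_0|\qquad(s\in\R),$$
and the left side vanishes for $s$ near $s_0$.

Take smooth, compactly supported $\chi_1,\chi_2\colon\R\to[0,1]$ as follows. The function $\chi_1$ is supported in $\operatorname{int}J_k$ and equals $1$ near $J_{k+1}$. The function $\chi_2$ equals $1$ for $|y|\le2/\eps^2$ and satisfies $|y\chi_2'(y)|\le1/12$. With $\chi=\chi_1(x)\chi_2(y)$ put
$$v=\chi\,\lambda_k\,\theta\circ u+(1-\chi)\lambda_{k-1}y.$$
Properties (b) and (c) are clear. Where $\chi\ne1$ we have $|u-y|\le\eps|y|$, and therefore
\begin{equation}\label{eq:cut}
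|\lambda_k\,\theta\circ u-\lambda_{k-1}y|\le3\eps|y|.
\end{equation}
Hence $|\partial_yv|\le\lambda_k+\eps/4$, which gives (a). Finally, let $p$ be as in (d). Then $v=\lambda_k\,\theta\circ u$ at $p$. If $\chi\ne1$ at $p\pm t\e$, then $|y|\le2t$ there; for $p$ on the shelf this follows from $2/\eps^2\ge8$. So \eqref{eq:good} and \eqref{eq:cut} give $\Delta v(p,t)\ge(1-\eps)^3t-6\eps t\ge(1-9\eps)t$.
\end{proof}

\section{Coding $\Sigma^1_2$ sets by big Lip sets}\label{sec:Lip}

Every open set is $\Lip1$: for a proper open subset, apply Lemma \ref{lem:fill} with $h=0$, $E=\R^n$ and $Z$ its complement. Adding a single point makes the problem as hard as it can be.

\begin{theorem}\label{thm:Lip}
Let $n\ge2$. The family of compact sets $K$ for which $(\R^n\setminus K)\cup\{0\}$ is $\Lip1$ is $\Sigma^1_2$-complete in $\K(\R^n)$.
\end{theorem}

\begin{proof}
As before, the family is $\Sigma^1_2$. Fix $A$ and the marking from Lemma \ref{lem:mark}. Choose $\delta_k>0$ with $d(I_w,\R\setminus I_w^*)\ge\delta_k$ whenever $|w|=k$. Number the types $(k,i)$ lexicographically by $l=4,5,\dots$. Put $s_3=1$, and choose $s_l>0$ with $2l^3s_l\le\min\{\delta_k,s_{l-1}\}$, where $(k,i)$ is the $l$-th type.

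Let $Y_l$ be the union of $\{0\}$ and the intervals $I_w$ with $w$ a $z$-marked word of the $l$-th type. Put
$$\psi_l(x)=\min\{l^2s_l,\ 2s_l+d(x,Y_l)/l\}.$$
For $0\le m\le2l$ let $\Gamma_{l,m}$ be the graph of $\psi_l+ms_l$. The \emph{$l$-th band} is the closed region between $\Gamma_{l,0}$ and $\Gamma_{l,2l}$. It lies in $2s_l\le y\le s_{l-1}/4$, so the bands are disjoint. Remove from $[0,10]\times[-1,1]$ the open strips between consecutive graphs in every band. Let $K_z$ be the preimage under $\pi$ of what remains, and put $E=(\R^n\setminus K_z)\cup\{0\}$. Each band depends on finitely many terms of $z$, and the bands converge to the line $y=0$. Hence $z\mapsto K_z$ is continuous.

Suppose that $z\in A$. Call $l$ \emph{active} if the $l$-th type is $(k,j_k)$, with $j_k$ from Lemma \ref{lem:mark}(i). Take a smooth $\varphi_l\colon\R\to[0,l]$ which vanishes outside $(0,2l)$, is constant near each integer, and satisfies $|\varphi_l'|\le1-1/l$ and $\varphi_l(l)\ge l-2$. On the half-plane $x\ge0$ let $h$ be the sum, over the active $l$, of
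$$h_l(x,y)=\min\Big\{s_l\,\varphi_l\Big(\frac{y-\psi_l(x)}{s_l}\Big),\ \frac12\Big(10+\frac1l-x\Big)^{+}\Big\}.$$
Each $h_l$ is nonnegative and has Lipschitz constant at most $(1-1/l)\sqrt{1+l^{-2}}<1$. The supports are disjoint and accumulate only on $[0,10]\times\{0\}$. For $x\le10+1/(2l)$ the minimum equals its first term. So $h\circ\pi$ is $1$-Lipschitz, and it is constant near every $p\in K_z$ with $p_n\ne0$.

For active $l$ we have $h(0,(l+2)s_l)\ge(l-2)s_l$, so $\Lip(h\circ\pi)(0)=1$. If $0<x\le10$, then $d(x,Y_l)\ge2l^3s_l$ for all large active $l$, by Lemma \ref{lem:mark}(i). Then $\psi_l=l^2s_l$ within distance $l^3s_l$ of $x$. So the $l$-th band is at distance at least $l^2s_l$ from $(x,0)$, while $h_l\le ls_l$. Hence $\Lip h(x,0)=0$. We have shown that $\Lip(h\circ\pi)=\mathbf 1_E$ on $K_z$. Lemma \ref{lem:fill}, applied to $h\circ\pi$ and $K_z\subset\R^n$, shows that $E$ is $\Lip1$.

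Now suppose that $z\notin A$ and $\Lip f=\mathbf 1_E$, with $f(0)=0$. Then $f$ is $1$-Lipschitz and vanishes on $K_z\cap\{p_n\le0\}$. It has a constant value $c_{l,m}$ on $K_z\cap\pi^{-1}(\Gamma_{l,m})$.

There are points $q$ arbitrarily close to $0$ with $|f(q)|>\frac34|q|$, and necessarily $q_n>0$. Move $q$ towards $0$ until $\pi(q)$ first lies in a band. This does not change $f(q)$, so the inequality persists. Now $\pi(q)$ is within vertical distance $s_l/2$ of some $\Gamma_{l,m}$. Hence $|q|\ge(m+\frac32)s_l$ and
$$|c_{l,m}|\ge\tfrac34(m+\tfrac32)s_l-\tfrac12s_l\ge\tfrac14(m+2)s_l.$$
For $x\in Y_l$ the point $(x,(m+2)s_l)$ lies on $\Gamma_{l,m}$, so $M_f((x,0),(m+2)s_l)\ge1/4$. This happens for infinitely many $l$. By Lemma \ref{lem:mark}(ii), some $x\in[8,9]$ lies in infinitely many of the corresponding sets $Y_l$. Then $\Lip f(x,0)\ge1/4$, although $(x,0)\notin E$.
\end{proof}

\section{Characterizing big and little lip functions on the line}\label{sec:line}

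In the last two sections, the complement of $E$ carried one choice made by $f$ to many distant points. We now show that nothing of this kind can happen on the line: it is enough to construct $f$ one point at a time. Games have been used to characterize other classes of functions; see for example \cite{El}.

\begin{notation}
Let $L$ stand for $\Lip$ or $\lip$. Call $g\colon\R\to[0,\infty]$ \emph{admissible} if $L=\Lip$ and $g$ is finite almost everywhere, or if $L=\lip$ and $g$ is finite and locally integrable.

Given $t\in\R$, the \emph{nodes of level $k\ge0$} are the points of $t+2^{-k}\mathbb Z$. The \emph{intervals of level $k$} are the closed intervals between consecutive nodes of level $k$. A \emph{polygon} on such an interval is a continuous piecewise linear function with rational slopes and finitely many corners, all at nodes, which vanishes at the left endpoint. Let $\|F\|_I$ be the least $C$ such that $|F(y)-F(c)|\le C|y-c|$ for all $y\in I$ and both endpoints $c$ of $I$.
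\end{notation}

\begin{definition}
The game $G_L(g,t)$ is played by Builder and Checker. As a preliminary, Checker picks an interval $I_0$ of level $0$. In round $k=0,1,\dots$, Builder moves first and plays a polygon $P_k$ on $I_k$. For $k\ge1$ it must satisfy
$$\|P_k-P_{k-1}\|_{I_k}\le2^{-k}.$$
Checker then picks one half $I_{k+1}$ of $I_k$. Let $x$ be the common point of the $I_k$, and put
$$F(x)=0,\qquad F(y)=P_k(y)-P_k(x)\quad\text{for }y\in I_k\setminus I_{k+1}.$$
Builder wins if $L(F|_{I_k})(x)=g(x)$ for all large $k$.
\end{definition}

The function $F$ need not be continuous, but the formula defining $L$ still makes sense. The restriction to $I_k$ matters only when $x$ is a node. Each player has countably many moves at each turn.

\begin{theorem}\label{thm:game}
For an admissible $g$ the following are equivalent.
\begin{enumerate}[(i)]
\item $g=Lf$ for some continuous $f\colon\R\to\R$.
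\item Builder has a winning strategy in $G_L(g,t)$ for almost every $t$.
\item Builder has a winning strategy in $G_L(g,t)$ for some $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\|H\|_I\le C$ for each interval $I$ of level $k$ in the domain of $H$. Splitting an increment at the nodes gives
\begin{equation}\label{eq:node}
|H(x)-H(y)|\le C|x-y|\quad\text{whenever $[x,y]$ contains a node of level $k$.}
\end{equation}

Assume (iii). The strategy assigns a polygon $P_I$ to each interval $I$ of each level, since $I$ determines all the earlier moves of Checker. Let $f_k$ be the continuous function with $f_k(t)=0$ such that $f_k-P_I$ is constant on every $I$ of level $k$. By the rules, \eqref{eq:node} applies to $f_k-f_{k-1}$ with $C=2^{-k}$. So $f_k$ converges locally uniformly to a continuous $f$, and
\begin{equation}\label{eq:tail}
|(f-f_k)(x)-(f-f_k)(y)|\le2^{-k}|x-y|
\end{equation}
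whenever $[x,y]$ contains a node of level $k+1$.

Consider a play which follows the strategy and ends at $x$. If $y\in I_k\setminus I_{k+1}$, then $[x,y]$ contains the midpoint of $I_k$, and \eqref{eq:tail} gives
\begin{equation}\label{eq:germ}
|f(y)-f(x)-F(y)|\le2^{-k}|y-x|.
\end{equation}
Therefore $L(f|_{I_k})(x)=L(F|_{I_k})(x)=g(x)$ for large $k$. If $x$ is not a node, this says that $Lf(x)=g(x)$. If $x$ is a node, then $f$ has one-sided derivatives at $x$ by \eqref{eq:tail}. The two plays ending at $x$ show that both have absolute value $g(x)$. This proves (i).

Assume (i). Then $f$ is differentiable almost everywhere. For $\Lip$ this is Stepanov's theorem. For $\lip$ it is the theorem of Balogh and Cs\"ornyei \cite{BC} that a continuous function on $\R$ with finite, locally integrable $\lip f$ is differentiable almost everywhere. So for almost every $t$, $f$ is differentiable at all nodes. Fix such a $t$.

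For each interval $J$ of any level there are polygons $P$ with $\|f-P\|_J$ arbitrarily small. Indeed, interpolate $f$ at the nodes of a high level. Near an endpoint of $J$ the graph of $f$ lies in a narrow angle about the tangent, and so does the interpolant. Away from that endpoint, uniform convergence suffices. Finally, perturb the slopes to make them rational.

Let Builder choose $P_k$ with $\|f-P_k\|_J\le2^{-k-2}$ for both halves $J$ of $I_k$. By \eqref{eq:node}, also $\|f-P_k\|_{I_k}\le2^{-k-2}$. Hence $\|P_k-P_{k-1}\|_{I_k}\le2^{-k-2}+2^{-k-1}$, and the moves are legal. Again by \eqref{eq:node}, every play satisfies \eqref{eq:germ}. So $L(F|_{I_k})(x)=L(f|_{I_k})(x)$ for large $k$. This equals $g(x)$, also when $x$ is a node, since $f$ is differentiable there. Thus (ii) holds, and (ii) clearly implies (iii).
\end{proof}

If $g$ is Borel, the game is determined, by Martin's theorem that Borel games on the integers are determined \cite[Theorem 20.5]{Ke}. So whenever $Lf=g$ has no solution, a winning strategy for Checker certifies this. Call $(g_z)_{z\in\Can}$ a \emph{Borel family} if $g_z(x)$ is Borel in $(z,x)$.

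\begin{corollary}\label{cor:delta}
For every Borel family of admissible functions, the set of $z$ for which $Lf=g_z$ has a continuous solution is $\Delta^1_2$.
\end{corollary}

\begin{proof}
The set is clearly $\Sigma^1_2$. For its complement we use Solovay's standard argument with random reals; see \cite[Chapters 25 and 26]{Je} for the facts on absoluteness and random forcing.

Let $M$ be a countable transitive model of a large fixed finite part of ZFC, containing $z$ and a Borel code for the family. Almost every $t\in[0,1]$ is random over $M$. For such $t$, the game $G_L(g_z,t)$ is determined in $M[t]$. A strategy which is winning in $M[t]$ is really winning, because $\Pi^1_1$ statements are absolute for transitive models.

By Theorem \ref{thm:game}, if there is no solution, then Checker wins in every such $M[t]$. If there is a solution, then Builder wins in some $M[t]$. Hence there is no solution if and only if there exists an $M$ as above in which random forcing forces that Checker has a winning strategy. Coding a well-founded model is a $\Pi^1_1$ property of a real, so this condition on $z$ is $\Sigma^1_2$.
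\end{proof}

In particular, the problems of Theorems \ref{thm:lip} and \ref{thm:Lip} cannot be reduced in a Borel way to the one-dimensional problem for admissible functions.

\section{Coding games by big Lip functions}\label{sec:hard}

If $g=\Lip f$, then all the sets $\{g\ge c\}$ are $G_\delta$. For any $g$ with this property, Builder's winning set in $G_{\Lip}(g,t)$ is $F_{\sigma\delta}$. Indeed, he wins exactly when $\limsup m_k=g(x)$, where $m_k=\sup\{|F(y)|/|y-x|:y\in I_k\setminus I_{k+1}\}$ is a lower semicontinuous function of the play. Conversely, every game of this class occurs.

\begin{theorem}\label{thm:hard}
Let $B\subset\Can\times\Can$ be $F_{\sigma\delta}$. For $z\in\Can$ consider the game in which Players I and II alternately choose bits, and I wins if the resulting sequence $\omega$ satisfies $(z,\omega)\in B$. There is a Borel family $g_z\colon\R\to[0,3]$ such that $\Lip f=g_z$ has a continuous solution if and only if I has a winning strategy.
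\end{theorem}

The proof rests on a configuration in which a function can be steep as seen from either of two points, but not from both. For $0\le\eta\le1/100$, let $\kappa_\eta$ equal $3$ on $[-3,3]$, $1$ on $\{10+\eta\le|y|\le16+\eta\}$, and $0$ elsewhere. For a continuous $\varphi$ on $[-17,17]$ put
$$\mu_\pm(\varphi)=\max\Big\{\frac{|\varphi(y)-\varphi(\pm10)|}{|y\mp10|}:\ |y|\le17,\ |y\mp10|\ge1\Big\}.$$

\begin{lemma}\label{lem:conflict}
If $\varphi$ is Lipschitz, $|\varphi|\le6$ and $|\varphi'|\le\kappa_0$ almost everywhere, then $\min\{\mu_+(\varphi),\mu_-(\varphi)\}\le1$.
\end{lemma}

\begin{proof}
Otherwise there are $y_1,y_2$ such that $\alpha=\varphi(y_1)-\varphi(-10)$ and $\beta=\varphi(10)-\varphi(y_2)$ satisfy $|\alpha|>|y_1+10|$ and $|\beta|>|10-y_2|$. The bounds on $\varphi$ and $\varphi'$ force $\frac12<y_1<2$ and $-2<y_2<-\frac12$. With $\delta=y_1-y_2<4$ we get $|\alpha|+|\beta|>20+\delta$. On the other hand,
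\begin{align*}
|\alpha+\beta|&\le|\varphi(10)-\varphi(-10)|+|\varphi(y_1)-\varphi(y_2)|\le12+3\delta<20+\delta,\\
|\alpha-\beta|&\le|\varphi(y_2)-\varphi(-10)|+|\varphi(10)-\varphi(y_1)|\le18.
\end{align*}
This is a contradiction.
\end{proof}

For $|a|\le1$, let $\varphi_{a,\eta}$ equal $-6$ on $[-10-\eta,a-2]$, $6$ on $[a+2,10+\eta]$ and $0$ for $|y|\ge16+\eta$, and let it be linear in between. Then $|\varphi_{a,\eta}'|\le\kappa_\eta$ and
\begin{equation}\label{eq:mu}
\mu_\pm(\varphi_{a,\eta})=\max\Big\{\frac6{6+\eta},\ \frac{12}{12\mp a}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
\emph{Preparing the game.}
Adding a dummy move if necessary, we may assume that II moves first in each round. Write $\omega|k$ for the position after $k$ rounds. The complement of $B$ is a union of $G_\delta$ sets. The $m$-th of them can be written as the set of $(z,\omega)$ such that $(z|k,\omega|k)\in R_m$ for infinitely many $k$. Let $\gamma_z(\omega|k)$ be the largest $1/m$ with $(z|k,\omega|k)\in R_m$, or $0$ if there is none. Then I wins exactly when $\gamma_z(\omega|k)\to0$.

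Now insert before each round an extra round, in which I may order the game to start afresh. After an extra round let $\gamma_z$ be $1$ if he does so, and $0$ otherwise. After an ordinary round, evaluate $\gamma_z$ on the position reached since the last restart. A winning strategy for II yields one in the new game. If I had a winning strategy, he now has one from every position. So, by determinacy, one of the following holds in the new game:
\begin{enumerate}[(A)]
\item I has a rule $\sigma$, defined at all positions, which wins every play in which he departs from it only finitely often;
\item II has a winning strategy.
\end{enumerate}
In (A), after each departure $\sigma$ switches to a winning strategy for the position reached. We write the moves of I as signs.

\medskip\noindent\emph{The functions $g_z$.}
Put $\eta_k=100^{-k}$. The only \emph{cell} of depth $1$ is $[-1,1]$. Let $[c-r,c+r]$ be a cell of depth $k$, and write $\eta=\eta_k$. For $m\in\N$ and $d=2^{-m}r$, its $m$-th \emph{block} is the image of $[-17,17]$ under
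$$\Theta(y)=c+d+\eta d\,(y+17).$$
It lies in $[c+d,c+1.34d]$. The images of $[\pm10-\eta,\pm10+\eta]$ are cells of depth $k+1$. Passing to one of them represents round $k$, in which II plays the parity of $m$ and I plays the sign. A point which lies in cells of all depths is called \emph{deep}; it determines a play $\omega$. The deep points and the centres of cells form a closed set $Z$. Define
$$g_z=6\eta_k\ \text{ at centres of depth }k,\qquad g_z=\frac{12}{12-\limsup_k\gamma_z(\omega|k)}\ \text{ at deep points.}$$
Off $Z$, let $g_z$ be the largest of the following values which apply: $0$ everywhere, $6\eta_k$ on the closed left half of a cell of depth $k$, and $\kappa_{\eta_k}\circ\Theta^{-1}$ on its blocks. Thus off $Z$ the function $g_z$ is locally a step function, and at each jump it takes the larger one-sided value. The family is Borel.

\medskip\noindent\emph{An estimate at deep points.}
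Let $f$ be $3$-Lipschitz with $|f'|\le g_z$ almost everywhere off $Z$, and let $x$ be deep. Consider the cell of depth $k$ and its block containing $x$. Put $\varphi=(f\circ\Theta-f(c))/(\eta d)$, and let $\mu_k=\mu_\pm(\varphi)$, with the sign of the subcell containing $x$. We claim that
\begin{equation}\label{eq:deep}
\limsup\mu_k\le\Lip f(x)\le\max\{1,\limsup\mu_k\}.
\end{equation}

On the right half of the cell, $f$ is constant between blocks. Summing the lengths of the blocks gives $|f(y)-f(c)|\le204\eta|y-c|$ throughout the cell. Let $b$ be an endpoint of our block, and let $y$ be a point of the cell beyond $b$. Then
\begin{equation}\label{eq:out}
|f(y)-f(b)|=O(\eta)|y-b|,
\end{equation}
because the left side is $0$ if $|y-b|\le d/4$, and otherwise $|b-c|\le6|y-b|$.

Let $[c'-r',c'+r']$ be the subcell containing $x$. Then $r'=\eta^2d$, $|x-c'|\le0.67r'$, and the oscillation of $f$ on the subcell is $O(\eta)r'$. Consider $|f(y)-f(x)|/|y-x|$ for $y$ in the cell but not in the subcell.
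\begin{itemize}
\item If $y$ is in the block and $|y-c'|\ge\eta d$, then replacing $x$ by $c'$ changes the quotient by $O(\eta)$. So its maximum over these $y$ is $\mu_k+O(\eta)$.
\item If $|y-c'|<\eta d$, then $|f'|\le1$ between $y$ and the subcell. So the quotient is at most $1+O(\eta)$.
\item If $y$ is outside the block, then by \eqref{eq:out} the quotient exceeds the one at an endpoint of the block by at most $O(\eta)$.
\end{itemize}
Letting $k\to\infty$ proves \eqref{eq:deep}.

\medskip\noindent\emph{Case (A).}
Consider a block in a cell of depth $k$. It determines a position $s$ after $k-1$ rounds, together with the next move of II. Let $k_0$ be the last round of $s$ in which I departed from $\sigma$, or $0$ if there is none. Assign to the block the number $a$ with
$$|a|=\max\{\gamma_z(s|i):k_0\le i\le k-1\}$$
whose sign is opposite to the move recommended by $\sigma$. Let $h$ be the sum, over all cells, of the functions $6\eta\,d(\cdot,\R\setminus[c-r,c])$ and of the functions $\eta d\,\varphi_{a,\eta}\circ\Theta^{-1}$ for their blocks. The derivatives of the summands are carried by essentially disjoint sets. So $h$ is $3$-Lipschitz, and $|h'|\le g_z$ almost everywhere off $Z$.

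At a centre $c$ we have $\Lip h(c)=6\eta$. Indeed, this is the absolute slope just to the left of $c$. On a block, $|h-h(c)|\le6\eta d$ outside the two subcells. On the subcells, $|h-h(c)|\le(6+3\eta)\eta d$, and their distance from $c$ is at least $(1+6\eta)d$.

Now let $x$ be deep, with play $\omega$. By \eqref{eq:mu}, $\mu_k=1+O(\eta_k)$ in the rounds in which I follows $\sigma$, and $\mu_k=12/(12-|a|)+O(\eta_k)$ in the other rounds. If there are finitely many departures, then $\gamma_z(\omega|k)\to0$ and $g_z(x)=1$. If there are infinitely many, then the upper limit of $|a|$ along them is $\limsup\gamma_z(\omega|k)$. In both cases \eqref{eq:deep} gives $\Lip h(x)=g_z(x)$.

Finally, split $\R\setminus Z$ into a locally finite family of intervals $J$ with $|J|\le d(J,Z)^2$, inside each of which $g_z$ is constant. On each $J$ replace $h$ by a function with the same endpoint values, slopes $\pm g_z$, and at most one corner. The result $f$ satisfies $\Lip f=g_z$ off $Z$, and $|f-h|\le6d(\cdot,Z)^2$. So $\Lip f=g_z$ everywhere.

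\medskip\noindent\emph{Case (B).}
Suppose that $\Lip f=g_z$. Then \eqref{eq:deep} applies to $f$. We choose a nested sequence of cells. At the centre of the current cell we have $\Lip f(c)=6\eta$. So for all large $m$, the rescaled function $\varphi$ on the $m$-th block satisfies $|\varphi|\le6(1+35\eta)$. Take such an $m$ with the parity prescribed by the winning strategy of II. Pass to the subcell whose sign gives the smaller of $\mu_\pm(\varphi)$.

The functions $\varphi$ obtained in this way are $3$-Lipschitz, and $|\varphi'|\le\kappa_{\eta_k}$ outside two intervals of length $2\eta_k$. They form a relatively compact sequence, and each of its uniform limit points satisfies the hypotheses of Lemma \ref{lem:conflict}. So $\limsup\mu_k\le1$, and $\Lip f(x)\le1$ at the resulting deep point $x$. But II wins the corresponding play, so $g_z(x)>1$. This is a contradiction.
\end{proof}

Every analytic subset of $\Can$ is the projection of a $G_\delta$ subset of $\Can\times\Can$. Applying the theorem to games in which the moves of one of the players are ignored, we obtain the following.

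\begin{corollary}
For bounded $g\colon\R\to\R$, solvability of $\Lip f=g$ is neither an analytic nor a coanalytic condition in Borel families.
\end{corollary}

\section{Taking unions of little lip sets}\label{sec:union}

By \cite{BHMV2}, the $\lip1$ subsets of $\R$ are closed under countable unions.

\begin{theorem}\label{thm:union}
For $n\ge2$ there are two $\lip 1$ subsets of $\R^n$ whose union is not $\lip1$.
\end{theorem}

\begin{proof}
Let $a=(1,0,\dots,0)$. Put $r_2=1/10$ and choose $r_k>0$ with $3r_{k+1}<k^{-4}r_k$. For $k\ge2$ let $B_k$ be the open ball of radius $r_k$ centred at $(-1)^ka-(1+k^{-4})r_k\e$. These balls lie in disjoint horizontal slabs. Put
$$U=\bigcup_kB_k\cup\{p:p_n>0,\ p_n\ne2^{-m}\text{ for all }m\in\N\},\qquad E_\pm=U\cup\{\pm a\}.$$

We show that $E_+$ is $\lip1$; for $E_-$, use odd $k$ instead of even $k$. Let $S$ be the union of the intervals $[k^{-3}r_k,k^{-1}r_k]$ with $k$ even. Take a bounded smooth $\varphi$ on $(0,\infty)$ with $0\le\varphi'<1$, constant near each $2^{-m}$, such that $\varphi(y)=|[0,y]\setminus S|+o(y)$ as $y\to0^+$. Define $h(p)=\varphi(p_n)$ if $p_n>0$,
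$$h(p)=(1-1/k)\big(d(p,\R^n\setminus B_k)-k^{-4}r_k\big)^+\quad\text{if $p\in B_k$ with $k$ even},$$
and $h=0$ elsewhere.

Then $\lip h(a)=1$. For $k^{-3}r_k\le r\le r_k$ with $k$ even, use the point $a-r\e$; for the other $r$, use $a+r\e$. At the remaining points of the hyperplane $p_n=0$, the radii $r_k/k$ with $k$ even show that $\lip h=0$. Near all other points outside $U$, $h$ is constant. Now apply Lemma \ref{lem:fill} with $Z=\R^n\setminus U$ and $E=\R^n$.

Suppose that $\lip f$ is the indicator of $E_+\cup E_-$, with $f(0)=0$. Then $f=0$ on $\{p_n\le0\}\setminus\bigcup B_k$, and $f$ is constant on each hyperplane $p_n=2^{-m}$. Since $\lip f(0)=0$, there is a sequence of radii $r=2^{-m}\to0$ along which $M_f(0,r)\to0$. For these radii, $|f|\le r/4+o(r)$ on the whole slab $0\le p_n\le r$.

But $M_f(\pm a,r)\to1$. So for small $r$ and for each sign, some $B_k$ of the corresponding parity contains a point within distance $r$ of $\pm a$ at which $|f|>r/2$. Thus $r\in[k^{-4}r_k,2r_k]$ both for an even and for an odd $k$. This is impossible, since these intervals are disjoint.
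\end{proof}

\begin{corollary}
For $n\ge2$ there is no family of sets whose countable unions are exactly the $\lip1$ subsets of $\R^n$.
\end{corollary}

\end{document}
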